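\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}
\title{Jacobsthal's function and clusters of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one residue class modulo each prime up to $x$ can cover an interval of length
\[x(\log x)^{2-o(1)},\]
as predicted by Maier and Pomerance, unless some large set of primes has almost no clusters in progressions to moduli of size $x$. A uniform Hardy--Littlewood hypothesis excludes this exception. Unconditionally, the exponent $2$ cannot be increased for the randomized Erd\H os--Rankin construction that we use.
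\end{abstract}
\maketitle

\section{Introduction}
Let $Y(x)$ be the length of the longest interval of integers that can be covered by one residue class modulo each prime $p\le x$, and write $\log_\nu$ for the $\nu$-th iterate of the logarithm. Lower bounds for $Y(x)$ are the classical source of large gaps between primes. Refining a construction of Erd\H os \cite{Erdos}, Rankin \cite{Rankin} proved
\begin{equation}\label{eq:Rankin}
Y(x)\gg x(\log x)(\log_3x)(\log_2x)^{-2}.
\end{equation}
Maynard \cite{Maynard} and Ford, Green, Konyagin and Tao \cite{FGKT} showed that the implied constant may be arbitrarily large, and the five authors together \cite{FGKMT} gained a factor $\log_2x$. The best bound now known is $Y(x)\gg x\log x/\log_3x$, which comes from the tilted sieve of GPT-5.6 Sol; see \cite{Freiberg}. The current record for the largest prime gap below $X$, namely $\gg(\log X)(\log_2X)^2(\log_4X)(\log_3X)^{-2}$, is due to OpenAI \cite{OpenAI}. It uses much larger auxiliary primes and gives no bound for $Y(x)$.

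The heuristic of Maier and Pomerance \cite{MP} predicts that $Y(x)=x(\log x)^{2+o(1)}$. It rests on progressions which consist almost entirely of primes, and so contain nearly $\log x$ times their share of primes. In this paper we show that an excess of only $(\log_2x)^3$ is enough, provided that it persists in large subsets of the primes.

Throughout, $x$ is large, $\cQ$ is the set of primes in $(x/2,x]$, and
\[r=\Bigl\lfloor\frac{\log x}{100\log_2x}\Bigr\rfloor.\]
For a finite set $\cB$ of integers and $q\in\cQ$, let $M_q(\cB)$ be the largest integer $m\le r$ such that at least $\sqrt x$ residue classes modulo $q$ each contain $m$ or more elements of $\cB$.

\begin{thrm}\label{thrm:Dichotomy}
Let $H$ be an integer with $x\log x\le H\le x(\log x)^2(\log_2x)^{-5}$. Then either $Y(x)\ge H$, or there is a set $\cB$ of at least $x(\log_2x)^{-2}$ primes in $(H,2H]$ for which
\begin{equation}\label{eq:Regular}
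\frac1{|\cQ|}\sum_{q\in\cQ}M_q(\cB)\le(\log_2x)^3\frac{|\cB|}{x}.
\end{equation}
\end{thrm}

The right side of \eqref{eq:Regular} is $o(r)$. So in the second case, for nine tenths of the $q\in\cQ$, all but $\sqrt x$ classes modulo $q$ contain at most $10(\log_2x)^3$ times the average number of elements of $\cB$.

This case conflicts with the prime tuples conjecture. We say that $\mathrm{HL}(x,k,C)$ holds if the following is true. Let $L_i(n)=a_in+b_i$ $(1\le i\le k)$ be distinct integer linear forms with $0<|a_i|\le(\log x)^2$, whose product has $\nu(s)<s$ roots modulo each prime $s$. Let $I$ be an interval of length at least $x/2$ such that $I$ and all the $L_i(I)$ lie in $[x/2,x(\log x)^3]$. Then the number of $n\in I$ for which every $L_i(n)$ is prime is within a factor $C$ of
\[\prod_s\Bigl(1-\frac{\nu(s)}s\Bigr)\Bigl(1-\frac1s\Bigr)^{-k}\int_I\frac{dt}{\prod_{i}\log L_i(t)}.\]
Tuples with $k$ of order $\log x/\log_2x$ also appear in the hypothesis from which Banks, Ford and Tao \cite{BFT} deduce large prime gaps, although their shifts are much smaller than ours.

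\begin{thrm}\label{thrm:HL}
Fix $C\ge1$. If $1\le k\le r$ and $\mathrm{HL}(x,k,C)$ holds, then
\[Y(x)\gg_C kx(\log x)(\log_3x)(\log_2x)^{-2}.\]
In particular, $\mathrm{HL}(x,r,C)$ implies that
\[Y(x)\gg_C x(\log x)^2(\log_3x)(\log_2x)^{-3}.\]
It also implies that no set $\cB$ as in Theorem \ref{thrm:Dichotomy} exists.
\end{thrm}

Both theorems are proved by completing the random sieve by the primes up to $x/4$ which is described in Section \ref{sec:ER}. For this sieve the exponent $2$ is the limit.

\begin{thrm}\label{thrm:Upper}
Let $x(\log x)^2(\log_2x)^{-2}\le H\le x(\log x)^3$. With probability $1-o(1)$, the integers of $(H,2H]$ left by the sieve of Section \ref{sec:ER} cannot be covered by one residue class modulo each prime in $(x/4,x]$.
\end{thrm}

The random sieve comes from \cite{FGKT,FGKMT}, and the device of reweighting a set by the reciprocal of its survival probability comes from \cite{FGKMT}. That this device is useful even for residue classes of ordinary size is the idea behind the work of Ford, Konyagin, Maynard, Pomerance and Tao \cite{FKMPT}, and behind the treatment of composite numbers in the tilted sieve. Lemma \ref{lmm:Cover} is a form of the R\"odl nibble \cite{Rodl}. In \cite{FGKMT} the nibble shrinks the uncovered set by a factor of about $\log_2x$, whereas we need a power of $\log x$ with sets of size $r$. We obtain this by giving up a constant factor at each step. The argument of Section \ref{sec:Greedy} is modelled on the boosting proof of Impagliazzo's hard-core lemma \cite{Imp}.

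\begin{rmk}
These results fall short of a new unconditional lower bound, either for $Y(x)$ or for gaps between primes. We have not been able to exclude the second case of Theorem \ref{thrm:Dichotomy} without a hypothesis. Theorem \ref{thrm:Upper} concerns one construction and is not an upper bound for $Y(x)$.
\end{rmk}

\section{The Erd\H os--Rankin construction}\label{sec:ER}
Let $H$ be an integer with $x\le H\le x(\log x)^3$, and let $\cP$ be the set of primes in $(H,2H]$. By translation, a covering of $(H,2H]$ shows that $Y(x)\ge H$. The letter $s$ always denotes a prime. Put
\[w=(\log x)^{20},\qquad y=\exp\Bigl(\frac{\log x\log_3x}{5\log_2x}\Bigr),\qquad \sigma=\prod_{w<s\le y}\Bigl(1-\frac1s\Bigr).\]
By Mertens' theorem,
\begin{equation}\label{eq:Sigma}
\sigma=(100+o(1))\frac{(\log_2x)^2}{\log x\log_3x},\qquad\text{and so}\qquad \sigma^{-r}\le x^{1/100}.
\end{equation}
We remove from $(H,2H]$ the classes $a_s\pmod s$, where
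\begin{align*}
&a_s=0&&\text{for $s\le w$ and for $y<s\le x/4$,}\\
&a_s\text{ is uniformly random}&&\text{for $w<s\le y$,}
\end{align*}
the random choices being independent. Let $\bS$ be the set of elements of $\cP$ which remain.

\begin{lmm}\label{lmm:Smooth}
For every outcome, only $o(x/\log x)$ composite numbers remain.
\end{lmm}
\begin{proof}
If a remaining integer $n$ has a prime factor $p>x/4$, then $n/p\le8(\log x)^3<w$, which forces $n=p$. Thus the remaining composites are $y$-smooth. By de Bruijn's estimate \cite{deBruijn}, there are at most $2H\exp(-(1+o(1))u\log u)$ such numbers up to $2H$, where $u=\log(2H)/\log y$. Here $u\log u=(5+o(1))\log_2x$, which gives the result.
\end{proof}

\begin{lmm}\label{lmm:Correlation}
If $T\subseteq\cP$ and $|T|\le\log x$, then
\[\PP(T\subseteq\bS)=\bigl(1+O((\log x)^{-16})\bigr)\sigma^{|T|}.\]
\end{lmm}
\begin{proof}
The argument is that of \cite{FGKMT}. Let $t=|T|$. The probability equals $\prod_{w<s\le y}(1-t_s/s)$, where $t_s$ is the number of classes modulo $s$ met by $T$. We have $t_s=t$ unless $s$ divides a difference of two distinct elements of $T$. This happens for at most $t^2\log x$ primes $s>w$, and at each of them replacing $t_s$ by $t$ alters the product by a factor $1+O(t/w)$. Finally, $1-t/s=(1-1/s)^t(1+O(t^2/s^2))$. The total relative error is $O(t^3(\log x)/w)$.
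\end{proof}

We can already see how far this sieve can go.

\begin{proof}[Proof of Theorem \ref{thrm:Upper}]
By Lemma \ref{lmm:Correlation} for $|T|\le2$ and Chebyshev's inequality, with probability $1-o(1)$ we have $|\bS|=(1+o(1))\sigma H/\log x$. Put
\[m=\Bigl\lceil\frac{\sigma H}{2x}\Bigr\rceil,\qquad t=\Bigl\lceil\frac{3\log x}{\log_3x}\Bigr\rceil.\]
Then $m\ge2t$, by \eqref{eq:Sigma} and the lower bound for $H$.

Consider a class modulo a prime in $(x/4,x]$, and suppose that it contains $n$ elements of $\cP$. The Brun--Titchmarsh inequality gives $n\ll H/(x\log_2x)$. We apply Markov's inequality to the number of $t$-element subsets of the class which lie in $\bS$. By Lemma \ref{lmm:Correlation}, the class contains $m$ or more elements of $\bS$ with probability at most
\[2\sigma^t\binom nt\binom mt^{-1}\le2\Bigl(\frac{2n\sigma}m\Bigr)^t\le2\Bigl(\frac{O(1)}{\log_2x}\Bigr)^t=x^{-3+o(1)}.\]
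There are at most $x^2$ classes to consider, so with probability $1-o(1)$ none of them does. The primes in $(x/4,x]$ can then cover at most $m\pi(x)=(1/2+o(1))\sigma H/\log x$ elements of $\bS$.
\end{proof}

For the lower bounds we need some terminology. A \emph{system} on a set $V\subseteq\cP$ is a family of random subsets $\be_q\subseteq V$, indexed by some of the primes $q\in\cQ$, such that $\be_q$ always has at most $r$ elements and always lies in a single residue class modulo $q$. The empty set is allowed. The \emph{degree} of $v\in V$ and the \emph{spread} of the system are
\[d(v)=\sum_q\PP(v\in\be_q)\qquad\text{and}\qquad\max_{q,v}\PP(v\in\be_q).\]
Intersecting each $\be_q$ with a subset of $V$ gives a system on that subset with the same degrees. If $d(v)\ge D>0$, we can lower the degree of $v$ to exactly $D$ by deleting $v$ from each $\be_q$ independently with probability $1-D/d(v)$. Neither operation increases the spread. Since $H<x^2/4$, we also have:
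\begin{equation}\label{eq:Linear}
\text{distinct elements of $\cP$ are congruent modulo at most one $q\in\cQ$.}
\end{equation}

Theorems \ref{thrm:Dichotomy} and \ref{thrm:HL} both rest on the following criterion.

\begin{prpstn}\label{prpstn:Main}
Suppose that there is a system on $\cP$ of spread at most $x^{-1/2}$, in which all but at most $x(\log_2x)^{-2}$ elements have degree at least $60\sigma$. Then $Y(x)\ge H$.
\end{prpstn}

For comparison, if a class is chosen uniformly at random modulo each $q\in\cQ$, then a given prime lies in $\sum_{q\in\cQ}1/q\asymp1/\log x$ of these classes on average. By \eqref{eq:Sigma}, this misses the required degree only by a factor of order $(\log_2x)^2/\log_3x$, whatever the size of $H$.

\section{The probabilistic method}\label{sec:Prob}
Our first lemma says that passing to a random subset of density $\rho$ allows us to multiply the degrees by a constant times $1/\rho$.

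\begin{lmm}\label{lmm:Reweight}
Let $0<\rho\le1$, $0<\epsilon\le1/2$ and $D>0$. Suppose that a system on $V$ has spread at most $\delta$ and all degrees at least $D$, where
\begin{equation}\label{eq:Small}
r\delta\rho^{-2r}\le\epsilon\min(1,D).
\end{equation}
Let $\bW$ be a random subset of $V$ such that
\begin{equation}\label{eq:Indep}
\bigl|\rho^{-|T|}\PP(T\subseteq\bW)-1\bigr|\le\epsilon\qquad\text{for all $T\subseteq V$ with $|T|\le3r$.}
\end{equation}
Then to each value $W$ of $\bW$ we can attach a system on $W$, indexed by the same primes and of spread at most $\delta\rho^{-r}$, so that the expected number of $v\in\bW$ of degree less than $D/(4\rho)$ is $O(\epsilon\rho|V|)$.
\end{lmm}
\begin{proof}
Write $\mu_q(e)=\PP(\be_q=e)$, and define the functions of $\bW$
\[Z_q(e)=\mu_q(e)\rho^{-|e|}\mathbf 1_{e\subseteq\bW},\qquad X_q=\sum_eZ_q(e).\]
If $X_q\le2$, the new random set for $q$ equals each non-empty $e$ with probability $Z_q(e)/2$, and is otherwise empty. If $X_q>2$, it is always empty. The bound for the spread is immediate. The new degree of $v$ is $(A_v-B_v)/2$, where
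\[A_v=\sum_q\sum_{e\ni v}Z_q(e),\qquad B_v=\sum_{q:\,X_q>2}\ \sum_{e\ni v}Z_q(e).\]
Fix $v$, and let $d\ge D$ be its original degree.

We first consider $A_v$. By \eqref{eq:Indep} we have $\EE A_v=(1+O(\epsilon))d$ and
\[\EE A_v^2\le(1+\epsilon)\sum_{q,q'}\sum_{e,e'\ni v}\mu_q(e)\mu_{q'}(e')\rho^{-|e\cap e'|}.\]
If $q\ne q'$, then $e\cap e'=\{v\}$ by \eqref{eq:Linear}, so these terms sum to at most $d^2/\rho$. The terms with $q=q'$ sum to at most $\rho^{-r}\delta d\le\epsilon d^2$, by \eqref{eq:Small}. Since $A_v=0$ when $v\notin\bW$, expanding the square gives
\[\EE\bigl[\mathbf 1_{v\in\bW}(A_v-d/\rho)^2\bigr]\ll\epsilon d^2/\rho.\]
Hence
\begin{equation}\label{eq:A}
\PP\bigl(v\in\bW,\ A_v<3d/(4\rho)\bigr)\ll\epsilon\rho.
\end{equation}

We next consider $B_v$. We claim that for every $q$, every $e\subseteq V$ with $|e|\le r$, and $j\in\{0,1,2\}$,
\begin{equation}\label{eq:Moments}
\EE\bigl[\rho^{-|e|}\mathbf 1_{e\subseteq\bW}X_q^j\bigr]=1+O(\epsilon).
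\end{equation}
For $j=2$ the left side is
\[\sum_{e',e''}\mu_q(e')\mu_q(e'')\cdot\rho^{-|e|-|e'|-|e''|}\PP(e\cup e'\cup e''\subseteq\bW).\]
The factor after the dot is $1+O(\epsilon)$ if $e,e',e''$ are pairwise disjoint, and it is always at most $2\rho^{-2r}$. The pairs $(e',e'')$ for which the three sets are not pairwise disjoint have total mass at most $3r\delta$. Thus \eqref{eq:Moments} follows from \eqref{eq:Small}. The cases $j=0,1$ are the same with fewer sets. It follows that
\[\EE B_v\le\sum_q\sum_{e\ni v}\EE\bigl[Z_q(e)(X_q-1)^2\bigr]\ll\epsilon d,\]
and so
\begin{equation}\label{eq:B}
\PP\bigl(B_v>d/(4\rho)\bigr)\ll\epsilon\rho.
\end{equation}
If $v\in\bW$ and neither of the events in \eqref{eq:A} and \eqref{eq:B} occurs, then the new degree of $v$ is at least $d/(4\rho)$. Summing over $v$ gives the result.
\end{proof}

The set left uncovered by a system is itself a random set of the kind required in \eqref{eq:Indep}.

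\begin{lmm}\label{lmm:Poisson}
Suppose that a system on $V$ has spread at most $\delta\le x^{-1/3}$ and all degrees equal to $5$. Choose its sets $\be_q$ independently, and let $\bW=V\setminus\bigcup_q\be_q$. Then for $T\subseteq V$ with $|T|\le3r$,
\[\PP(T\subseteq\bW)=(1+O(r^2\delta))e^{-5|T|}.\]
\end{lmm}
\begin{proof}
The probability is $\prod_q(1-\pi_q)$, where $\pi_q=\PP(\be_q\cap T\ne\emptyset)\le3r\delta$. By \eqref{eq:Linear}, we have $\sum_q\PP(v,v'\in\be_q)\le\delta$ whenever $v\ne v'$. The Bonferroni inequalities therefore give $\sum_q\pi_q=5|T|+O(r^2\delta)$. Also $\sum_q\pi_q^2\ll r^2\delta$. The result follows on taking logarithms.
\end{proof}

We now alternate the two lemmas.

\begin{lmm}\label{lmm:Cover}
Suppose that a system on $V$ has spread at most $x^{-9/20}$ and all degrees at least $15$. Then one residue class modulo each $q\in\cQ$ can be chosen so as to cover all but $O(|V|(\log x)^{-6})$ elements of $V$.
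\end{lmm}
\begin{proof}
Put $J=\lceil2\log_2x\rceil$ and $\delta_j=x^{-9/20}e^{5rj}$. Since $5r(J+2)\le(1/10+o(1))\log x$, we have $\delta_j\le x^{-1/3}$ for $j\le J+2$.

We construct sets $V=V_0\supseteq V_1\supseteq\dots\supseteq V_J$, fixing the classes of some primes at each step, so that
\begin{enumerate}
\item $|V_j|\le30^{-j}|V|$;
\item the classes fixed so far cover all but $O(jx^{-1/4}|V|)$ elements of $V\setminus V_j$;
\item there is a system on $V_j$, indexed by primes whose classes have not been fixed, with spread at most $\delta_j$ and all degrees at least $15$.
\end{enumerate}
Suppose that $V_j$ has been found, with $j<J$. Lower all degrees to exactly $15$, and assign each prime of the system independently and uniformly to one of two groups. The degree of a given element in the first group has mean $15/2$ and variance at most $4\delta_j$, so it lies outside $[5,10]$ with probability at most $\delta_j$. We may therefore fix the groups so that, after discarding at most $\delta_j|V_j|$ elements, all degrees are at least $5$ in both groups.

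Lower the degrees in the first group to exactly $5$, and let $\bW$ be the random set which that group leaves uncovered in Lemma \ref{lmm:Poisson}. We apply Lemma \ref{lmm:Reweight} to $\bW$ and the second group, with
\[\rho=e^{-5},\qquad\epsilon=x^{-1/4},\qquad D=5,\qquad\delta=\delta_j.\]
Condition \eqref{eq:Indep} holds by Lemma \ref{lmm:Poisson}, and \eqref{eq:Small} holds because $r\delta_j\rho^{-2r}=r\delta_{j+2}\le\epsilon$.

We have $\EE|\bW|\le|V_j|/100$. By Markov's inequality there is an outcome $W$ with $|W|\le|V_j|/30$, in which all but $O(x^{-1/4}|V_j|)$ elements of $W$ have new degree at least $5e^5/4>15$. Let $V_{j+1}$ be the set of elements of $W$ with such a degree. For each $q$ in the first group, fix a class containing the value of $\be_q$ in this outcome. The new system has spread at most $\delta_j\rho^{-r}=\delta_{j+1}$, so (1)--(3) hold for $j+1$.

Since $30^{-J}\le(\log x)^{-6}$, the case $j=J$ of (1) and (2) proves the lemma.
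\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Main}]
Let $\mathcal E$ be the set of elements of degree less than $60\sigma$. Apply Lemma \ref{lmm:Reweight} with $V=\cP\setminus\mathcal E$, $\bW=\bS\cap V$, and
\[\rho=\sigma,\qquad\epsilon=(\log x)^{-10},\qquad D=60\sigma,\qquad\delta=x^{-1/2}.\]
Its hypotheses hold by \eqref{eq:Sigma} and Lemma \ref{lmm:Correlation}. Moreover,
\[\EE|\bS\cap\mathcal E|=\sigma|\mathcal E|\ll\frac{x}{\log x\log_3x}.\]
By Markov's inequality we can fix the classes $a_s$ so that, after discarding $o(x/\log x)$ elements, the set $\bS$ carries a system with all degrees at least $15$ and with spread at most $x^{-1/2}\sigma^{-r}\le x^{-9/20}$. By Lemma \ref{lmm:Cover}, the primes of $\cQ$ then cover all but $o(x/\log x)$ elements of $\bS$.

Together with Lemma \ref{lmm:Smooth}, this leaves $o(x/\log x)$ integers of $(H,2H]$ uncovered. There are $(1/4+o(1))x/\log x$ unused primes in $(x/4,x/2]$, and we spend one of them on each such integer.
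\end{proof}

\section{Greedy probabilities}\label{sec:Greedy}
If \eqref{eq:Regular} fails for a set $\cB$, then there is a system whose degree is large on average over $\cB$. To make the degree large at almost every prime, we apply this repeatedly to the set of primes whose degree is still too small.

\begin{proof}[Proof of Theorem \ref{thrm:Dichotomy}]
Suppose that \eqref{eq:Regular} fails for every $\cB\subseteq\cP$ with $|\cB|\ge x(\log_2x)^{-2}$. Given such a set and $q\in\cQ$, choose uniformly one of the classes modulo $q$ containing at least $M_q(\cB)$ elements of $\cB$, and let $\be_q$ consist of the $M_q(\cB)$ smallest of these elements. There are at least $\sqrt x$ classes to choose from. We thus obtain a system $\Sigma(\cB)$ of spread at most $x^{-1/2}$, whose degrees $d_\cB$ vanish outside $\cB$ and satisfy
\begin{equation}\label{eq:Step}
d_\cB(p)\le\sqrt x,\qquad\sum_{p\in\cB}d_\cB(p)=\sum_{q\in\cQ}M_q(\cB)\ge\frac{(\log_2x)^3}{3\log x}|\cB|.
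\end{equation}

Put $\theta=60\sigma$ and $N=\lceil x\rceil$. We define functions $\ell_t$ on $\cP$ by $\ell_0=0$ and
\[\cB_t=\{p\in\cP:\ell_t(p)<\theta\},\qquad\ell_{t+1}=\ell_t+\frac{d_{\cB_t}}N,\]
stopping at the first $t$ for which $|\cB_t|<x(\log_2x)^{-2}$. We claim that this happens for some $t\le N$. To see this, let
\[\Phi_t=\sum_{p\in\cB_t}(2\theta-\ell_t(p)),\qquad\text{so that}\qquad\theta|\cB_t|\le\Phi_t\le2\theta|\cB_t|.\]
In passing from $t$ to $t+1$, the term belonging to $p\in\cB_t$ either falls by $d_{\cB_t}(p)/N$ or is removed. A removed term exceeds $\theta$, and $\theta\ge d_{\cB_t}(p)/N$ by \eqref{eq:Step}. Therefore
\[\Phi_{t+1}\le\Phi_t-\frac{(\log_2x)^3}{3N\log x}|\cB_t|\le\Bigl(1-\frac\kappa N\Bigr)\Phi_t,\qquad\kappa=\frac{(\log_2x)^3}{6\theta\log x}.\]
By \eqref{eq:Sigma} we have $\kappa\asymp\log_2x\log_3x$. If the process reaches $t=N$, then
\[|\cB_N|\le2|\cP|e^{-\kappa}<x(\log_2x)^{-2},\]
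which proves the claim.

Let $t_0\le N$ be the stopping time. Choose $t$ uniformly from $\{0,\dots,N-1\}$. If $t<t_0$, draw the sets $\be_q$ from $\Sigma(\cB_t)$, and otherwise take them to be empty. This gives a system on $\cP$ of spread at most $x^{-1/2}$ with degree function $\ell_{t_0}$. The degree is at least $60\sigma$ outside $\cB_{t_0}$, so $Y(x)\ge H$ by Proposition \ref{prpstn:Main}.
\end{proof}

\section{Hardy--Littlewood probabilities}
Let $1\le k\le r$, and let $h_1<\dots<h_k$ be the first $k$ primes exceeding $k$. By the prime number theorem, $h_k\ll k\log2k$ and $h_k\le(\log x)/2$. Let $\nu(s)$ be the number of classes modulo $s$ occupied by the $h_i$. Then $\nu(s)<s$ for every $s$, and we put
\[\mathfrak S=\prod_s\Bigl(1-\frac{\nu(s)}s\Bigr)\Bigl(1-\frac1s\Bigr)^{-k}.\]
The factor at $s$ is at least $1/s$ for $s\le2k$, and at least $\exp(-k^2/s^2)$ for $s>2k$. Hence $\mathfrak S\ge e^{-O(k)}=x^{-o(1)}$.

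\begin{lmm}\label{lmm:HL}
Assume $\mathrm{HL}(x,k,C)$, and let $2h_kx\le H\le x(\log x)^2$. Then there is a system $(\be_q)_{q\in\cQ}$ on $\cP$ with $d(p)\gg_Ckx/H$ for every $p\in\cP$, such that $\be_q$ meets any given class modulo $q$ with probability at most $x^{-9/10}$.
\end{lmm}
\begin{proof}
For $q\in\cQ$ let
\[\cN_q=\{n\in(H/2,2H]:n+h_iq\text{ is prime for }1\le i\le k\}.\]
The product of the forms $n+h_iq$ has $\nu(s)$ roots modulo each $s\ne q$, and one root modulo $q$. Their singular series is therefore $(1+o(1))\mathfrak S$. Their values lie in $(H/2,5H/2]$, and $k=o(\log x)$, so the hypothesis gives
\begin{equation}\label{eq:Nq}
|\cN_q|\asymp_C\frac{\mathfrak SH}{(\log H)^k}.
\end{equation}
In particular $|\cN_q|\ge x^{49/50}$. Choose $n$ uniformly from $\cN_q$, and put
\[\be_q=\{n+h_1q,\dots,n+h_kq\}\cap\cP.\]
A class modulo $q$ contains $O((\log x)^2)$ elements of $\cN_q$, which proves the last assertion of the lemma.

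Now fix $p\in\cP$ and $1\le i\le k$. For every $q\in\cQ$ we have $p-h_iq\in(H/2,2H]$. So the primes $q\in\cQ$ with $p-h_iq\in\cN_q$ are exactly the integers $m\in(x/2,x]$ at which the $k$ forms
\[m,\qquad p+(h_j-h_i)m\quad(j\ne i)\]
are all prime. Modulo $s\ne p$, the roots of their product are $0$ and the residues $-p/(h_j-h_i)$ with $h_j\not\equiv h_i\pmod s$. There are $\nu(s)$ of these. Modulo $p$ there is one root. The singular series is again $(1+o(1))\mathfrak S$, and the number of such $q$ is
\[\gg_C\frac{\mathfrak Sx}{(\log x)(\log H)^{k-1}}.\]
Each such pair $(i,q)$ contributes $1/|\cN_q|$ to $d(p)$. Summing over $i$ and using \eqref{eq:Nq} gives $d(p)\gg_Ckx/H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:HL}]
Take $H=\lfloor ckx/\sigma\rfloor$, where $c>0$ is small in terms of $C$. By \eqref{eq:Sigma} and the bound $h_k\ll k\log2k$, we have $2h_kx\le H\le x(\log x)^2$ for large $x$. The system of Lemma \ref{lmm:HL} has spread at most $x^{-9/10}$, and all its degrees are $\gg_C\sigma/c$. They exceed $60\sigma$ if $c$ is small enough. Proposition \ref{prpstn:Main} gives $Y(x)\ge H$, and by \eqref{eq:Sigma} this is the stated bound.

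Finally, assume $\mathrm{HL}(x,r,C)$. Let $H$ be as in Theorem \ref{thrm:Dichotomy}, and let $\cB\subseteq\cP$ have at least $x(\log_2x)^{-2}$ elements. Since $2h_r\le\log x$, we may use the system of Lemma \ref{lmm:HL} with $k=r$. For each $q\in\cQ$, either $M_q(\cB)=r$, or fewer than $\sqrt x$ classes modulo $q$ contain more than $M_q(\cB)$ elements of $\cB$. In both cases
\[\EE|\be_q\cap\cB|\le M_q(\cB)+rx^{-2/5}.\]
Summing over $q$, we obtain
\[\sum_{q\in\cQ}M_q(\cB)\ge\sum_{p\in\cB}d(p)-rx^{3/5}\gg_C\frac{rx|\cB|}H\gg|\cQ|(\log_2x)^4\frac{|\cB|}x.\]
Thus \eqref{eq:Regular} fails when $x$ is large.
\end{proof}

\end{document}
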